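# A short proof of the Hirata–Tanaka multiplicity theorem for normalized solutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We reprove the theorem of Hirata and Tanaka on multiple radial solutions of $-\Delta u+\mu u=g(u)$ with prescribed mass. We extend the energy off the mass sphere so that it is invariant under dilations of space. The gradient of this extension carries an explicit multiplier, which is positive wherever the energy is negative. Compactness is then immediate, and a single gradient step replaces the deformation theory. The proof uses no Pohozaev identity, regularity theory, deformation lemma or abstract minimax theorem.

## 1. The theorem and what is new

Let $N\ge2$, $q=2+4/N$ and $G(t)=\int_0^t g$. Consider the following hypotheses.

- **(g1)** $g\in C(\mathbb R,\mathbb R)$.
- **(g2)** $g(t)/t\to0$ as $t\to0$.
- **(g3)** $g(t)/|t|^{q-1}\to0$ as $|t|\to\infty$.
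- **(g4)** $G(\xi_0)>0$ for some $\xi_0>0$.
- **(g5)** $g$ is odd.
- **(g6)** $g(t)/(|t|^{4/N}t)\to+\infty$ as $t\to0$.

Let $X$ be the space of radial functions in $H^1(\mathbb R^N)$, with norm $\|\cdot\|$. For $m>0$ put
$$F(u)=\tfrac12\|\nabla u\|_2^2-\int G(u),\qquad S=\{u\in X:\|u\|_2^2=m\}.$$
A *solution* is a function $u\in S$ that satisfies $-\Delta u+\mu u=g(u)$ weakly in $\mathbb R^N$ for some $\mu>0$.

**Theorem 1** (Hirata–Tanaka [HT, Theorem 0.2]). *Assume (g1)–(g5).*

*(i) For every $k\in\mathbb N$ there is $m_k\ge0$ such that, for $m>m_k$, there are at least $k$ pairs $\pm u$ of solutions with $F(u)<0$.*

*(ii) If (g6) also holds, then for every $m>0$ there are solutions $u_n$ with $F(u_n)<0$ and $F(u_n)\to0$.*

### Earlier proofs

Hirata and Tanaka apply a symmetric mountain pass argument to a Lagrangian on $\mathbb R\times X$. They introduce a Palais–Smale–Pohozaev condition and construct a flow on an augmented Hilbert manifold, developing scaling ideas from [J, HIT].

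The simplest earlier proof that I know is due to Jeanjean and Lu [JL1]. They apply genus theory to $F|_S$, with three main ingredients:

1. A Palais–Smale analysis on $S$. The difficulty is the sign of the limiting Lagrange multiplier. It is obtained by passing to a weak limit and applying the Pohozaev identity, which rests on regularity of that limit (compare [JL2, Remark 1.2(iv)]).
2. An equivariant deformation lemma on the manifold $S$.
3. The odd maps constructed by Berestycki and Lions [BL, Theorem 10].

### What is new

The proof below needs none of these three ingredients.

1. Formula (2) assigns an explicit positive multiplier to *every* point of $S$ with negative energy, whether or not it is a solution. The sign problem disappears. This is the main new point.
2. The deformation is one explicit map: take a gradient step, then dilate back to mass $m$.
3. The odd maps are given by one formula and checked by dominated convergence.

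Several ideas are classical. Dilations are used to compare different masses in [Sh, JL2]. Deformation by small gradient steps and counting by genus belong to Lusternik–Schnirelmann theory [K, C, R]. Test functions close to $\pm\xi_0$ on most of a ball come from [BL].

Section 2 is the entire proof of Theorem 1. Section 3, which is not needed for it, recovers the explicit thresholds of [HT] and their companion Theorem 0.1.

### Results used

We use the Gagliardo–Nirenberg inequality $\|u\|_q^q\le C\|u\|_2^{4/N}\|\nabla u\|_2^2$ and the compactness of the embedding $X\subset L^q$ [St].

We also use the genus $\gamma(A)$ of a closed symmetric set $A\subset X\setminus\{0\}$. This is the least $n$ for which there is an odd continuous map $A\to\mathbb R^n\setminus\{0\}$. It is $\infty$ if there is no such $n$, and $\gamma(\emptyset)=0$. Its standard properties are as follows [R, Chapter 7].

- If there is an odd continuous map $A\to B$, then $\gamma(A)\le\gamma(B)$.
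- $\gamma(A\cup B)\le\gamma(A)+\gamma(B)$, and finite sets have genus at most $1$.
- A compact $A$ has an open symmetric neighbourhood $U$ with $\gamma(\overline U)=\gamma(A)<\infty$.
- (Borsuk–Ulam) If $O$ is a bounded open symmetric neighbourhood of $0$ in $\mathbb R^k$ and there is an odd continuous map $\partial O\to A$, then $\gamma(A)\ge k$.

## 2. Proof of Theorem 1

Write $A_c=\{v\in S:F(v)\le c\}$. Steps 1 and 2 use only (g1)–(g3).

### Step 1. Two standard facts

Since $|g(t)|\le C(|t|+|t|^{q-1})$, the functional $\int G(u)$ is $C^1$ on $X$, with derivative $g(u)\in X^*$. Both are bounded on bounded sets.

**(a)** *$F$ is bounded below on $S$, and $A_0$ is bounded.*

Indeed, $G(t)\le C_\varepsilon t^2+\varepsilon|t|^q$ for every $\varepsilon>0$. For small $\varepsilon$, the Gagliardo–Nirenberg inequality gives $F(v)\ge\frac14\|\nabla v\|_2^2-C_\varepsilon m$ on $S$.

**(b)** *If $u_n\rightharpoonup u$ in $X$, then $g(u_n)\to g(u)$ in $X^*$. Consequently $g:X\to X^*$ is uniformly continuous on bounded sets.*

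Given $\varepsilon>0$, use a cutoff near $0$ to write $g=g_1+g_2$, where the $g_i$ are continuous, $|g_1(t)|\le\varepsilon|t|$ and $|g_2(t)|\le C_\varepsilon|t|^{q-1}$. Since $u_n\to u$ in $L^q$, we have $g_2(u_n)\to g_2(u)$ in $L^{q/(q-1)}$. Also $\|g_1(u_n)-g_1(u)\|_2\le C\varepsilon$. This proves the first claim. The second follows because two bounded sequences whose difference tends to $0$ have a common weak limit along a subsequence.

### Step 2. The dilation-invariant extension

For $u\in X\setminus\{0\}$ set
$$s=s(u)=\|u\|_2^2/m,\qquad (Ru)(x)=u(s^{1/N}x).$$
Then $R$ is an odd continuous retraction of $X\setminus\{0\}$ onto $S$. A change of variables gives
$$\Phi(u):=F(Ru)=\tfrac12\,s^{\frac2N-1}\|\nabla u\|_2^2-s^{-1}\int G(u).\tag{1}$$
We never differentiate $R$: the right side of (1) shows directly that $\Phi$ is $C^1$ on $X\setminus\{0\}$. Differentiating it at $v\in S$, where $s=1$, we obtain in $X^*$
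$$\boxed{\ \Phi'(v)=-\Delta v+\mu(v)v-g(v),\qquad \mu(v)=\frac2m\Big(\frac1N\|\nabla v\|_2^2-F(v)\Big).\ }\tag{2}$$
In particular, $\mu(v)\ge-2F(v)/m$. So for $c<0$, every element of
$$K_c=\{v\in S:F(v)=c,\ \Phi'(v)=0\}$$
is a solution. (Radial test functions suffice, since any test function can be averaged over rotations.)

**Lemma 2 (compactness).** *If $v_n\in S$, $F(v_n)\to c<0$ and $\Phi'(v_n)\to0$, then a subsequence converges to a point of $K_c$. In particular, $K_c$ is compact.*

*Proof.* By (a), along a subsequence $v_n\rightharpoonup v$ and $\mu(v_n)\to\mu\ge-2c/m>0$. By (2) and (b), $(-\Delta+\mu)v_n\to g(v)$ in $X^*$. Since $\mu>0$, the operator $-\Delta+\mu:X\to X^*$ is an isomorphism. Hence $v_n\to v$ in $X$, and $v\in K_c$ by continuity. ∎

Let $\nabla\Phi(u)\in X$ denote the gradient of $\Phi$ for the inner product of $X$.

**Lemma 3 (descent).** *For small $\tau>0$, the map*
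$$T_\tau v=R\big(v-\tau\nabla\Phi(v)\big)$$
*is continuous from $A_0$ to $S$, and it is odd if $g$ is odd. As $\tau\to0$,*
$$F(T_\tau v)=F(v)-\tau\|\nabla\Phi(v)\|^2+o(\tau)\quad\text{uniformly for }v\in A_0.\tag{3}$$

*Proof.* By (a), for small $r>0$ the $r$-neighbourhood $W$ of $A_0$ is bounded, and $s\ge\frac12$ on $W$. By Step 1, the functionals $s(u)$, $\|\nabla u\|_2^2$, $\int G(u)$ and their derivatives are bounded and uniformly continuous on bounded sets. By (1), $\nabla\Phi$ is therefore bounded and uniformly continuous on $W$.

For small $\tau$, the segment from $v$ to $v-\tau\nabla\Phi(v)$ thus lies in $W$ for all $v\in A_0$, so $T_\tau$ is defined and continuous. The mean value theorem for $\Phi$ on this segment gives (3). If $g$ is odd, then $\Phi$ is even and $T_\tau$ is odd. ∎

### Step 3. Counting solutions

Now assume (g1)–(g5).

**Lemma 4.** *For each $c<0$ there is $\varepsilon>0$ such that*
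$$\gamma(A_{c+\varepsilon})\le\gamma(A_{c-\varepsilon})+\gamma(K_c).\tag{4}$$

*Proof.* Take an open symmetric $U\supset K_c$ with $\gamma(\overline U)=\gamma(K_c)$, empty if $K_c$ is empty. By Lemma 2 there is $\delta\in(0,|c|)$ such that
$$\|\nabla\Phi(v)\|^2\ge3\delta\quad\text{whenever }v\in S\setminus U\text{ and }|F(v)-c|\le\delta.$$
Fix $\tau\in(0,\frac12]$ so small that Lemma 3 applies and the error in (3) is at most $\varepsilon:=\delta\tau$. Let $v\in A_{c+\varepsilon}\setminus U$.

- If $F(v)\ge c-\delta$, then $F(T_\tau v)\le(c+\varepsilon)-3\varepsilon+\varepsilon=c-\varepsilon$.
- If $F(v)<c-\delta$, then $F(T_\tau v)\le c-\delta+\varepsilon\le c-\varepsilon$.

So $T_\tau$ is an odd continuous map $A_{c+\varepsilon}\setminus U\to A_{c-\varepsilon}$. Subadditivity of the genus gives (4). ∎

Put $c_j=\inf\{c:\gamma(A_c)\ge j\}$. By (a), $-\infty<c_1\le c_2\le\cdots$. If $c_j=c_{j+l}=c<0$ with $l\ge0$, then $\gamma(A_{c+\varepsilon})\ge j+l$ and $\gamma(A_{c-\varepsilon})\le j-1$. Hence (4) gives $\gamma(K_c)\ge l+1$. This has two consequences.

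**(A)** *If $c_k<0$, there are at least $k$ pairs of solutions with negative energy.* Indeed, $K_{c_1},\dots,K_{c_k}$ are nonempty. Either their levels are distinct, or one of these sets has genus at least $2$ and is infinite.

**(B)** *If $c_k<0$ for all $k$, there are solutions $u_k$ with $F(u_k)=c_k\to0$.* Take $u_k\in K_{c_k}$. If $c=\lim c_k$ were negative, the left side of (4) would be infinite and the right side finite.

### Step 4. The levels are negative

By (1), a function $w\ne0$ satisfies $F(Rw)<0$ if and only if
$$\|w\|_2^{4/N}\|\nabla w\|_2^2<2m^{2/N}\int G(w).\tag{5}$$
Suppose that $a\mapsto w_a$ is an odd continuous map from the unit sphere $\mathbb S^{k-1}\subset\mathbb R^k$ to $X\setminus\{0\}$, and that every $w_a$ satisfies (5). By compactness, $a\mapsto Rw_a$ maps $\mathbb S^{k-1}$ into some $A_c$ with $c<0$. Then $c_k<0$ by the Borsuk–Ulam property.

To construct such maps, let
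$$p_a(x)=\sum_{j=1}^k a_j(1-|x|)_+^{\,j},\qquad a\in\mathbb S^{k-1}.$$
This Lipschitz function vanishes outside the unit ball $B$. It is nonzero almost everywhere in $B$, because a nonzero polynomial has finitely many roots.

*Proof of (i).* Take $w_a=\xi_0\tanh(np_a)$, which is odd and continuous in $a$ with values in $X\setminus\{0\}$. We claim that for some $n\in\mathbb N$ we have $\int G(w_a)>0$ for all $a$. Otherwise there are points $a^{(n)}\in\mathbb S^{k-1}$, converging along a subsequence, with
$$\int G\big(\xi_0\tanh(np_{a^{(n)}})\big)\le0.$$
Since $G$ is even, along that subsequence the integrands converge boundedly to $G(\xi_0)$ almost everywhere in $B$. The integrals then tend to $G(\xi_0)|B|>0$, a contradiction.

Fix such an $n$. The family $w_a$ does not depend on $m$. By compactness, (5) holds for all $a$ once $m$ exceeds some finite $m_k$. Now apply (A).

*Proof of (ii).* Fix $m$ and $k$, and take $w_a=tp_a$ with $t>0$. The left side of (5) is at most $Ct^q$. By (g6), $G(\xi)/|\xi|^q\to\infty$ as $\xi\to0$. The $p_a$ are uniformly bounded and $\min_a\|p_a\|_q>0$. Hence $t^{-q}\int G(tp_a)\to\infty$ as $t\to0$, uniformly in $a$, and (5) holds for small $t$. Thus $c_k<0$ for every $k$, and (B) applies.

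This completes the proof of Theorem 1. ∎

**Remarks.**

1. The relation $\mu=\mu(v)$ is the Pohozaev identity. Our solutions satisfy it by construction, and we never need it for an arbitrary weak solution.
2. The proof also covers the weaker hypotheses of [JL1]. Fact (a) needs only $\limsup_{|t|\to\infty}G(t)/|t|^q\le0$ in place of (g3). The rest of Step 1 works with any Sobolev-subcritical exponent greater than $2$ in place of $q$. Step 4 uses (g6) only through $G(t)/|t|^q\to\infty$ as $t\to0$.

## 3. Complements: the other statements of Hirata and Tanaka

For $\mu>0$ (written $e^\lambda$ in [HT]) put
$$I_\mu(u)=F(u)+\tfrac\mu2\|u\|_2^2,\qquad L(\mu,u)=I_\mu(u)-\tfrac\mu2m,\qquad u_t=u(\cdot/t).$$
Then $L(\mu,\cdot)=F$ on $S$, and $I_\mu(u_t)\le t^NI_\mu(u)$ for $t\ge1$.

### The explicit thresholds

Let $a_k(\mu)=\inf_\zeta\max I_\mu\circ\zeta$. Here $\zeta$ ranges over the odd continuous maps from the closed unit ball of $\mathbb R^k$ to $X$ with $I_\mu\circ\zeta<0$ on $\mathbb S^{k-1}$, and $\inf\emptyset=\infty$. The threshold in [HT] is
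$$m_k^{HT}=2\inf_{\mu>0}a_k(\mu)/\mu.$$

**Proposition 5.** *Assume (g1)–(g5). If $m>m_k^{HT}$, then $c_k<0$, so the conclusion of Theorem 1(i) holds.*

*Proof.* Choose $\mu$ and $\zeta$ with $\max I_\mu\circ\zeta<\mu m/2$. Extend $\zeta$ to $\mathbb R^k$ by $\zeta(ta)=\zeta(a)_t$ for $|a|=1$ and $t\ge1$. Then $L(\mu,\zeta(y))<0$ for all $y$, and $\|\zeta(y)\|_2\to\infty$ as $|y|\to\infty$.

So $O=\{y:\|\zeta(y)\|_2^2<m\}$ is a bounded open symmetric neighbourhood of $0$. The map $\zeta$ sends $\partial O$ into some $A_c$ with $c<0$, and the Borsuk–Ulam property gives $c_k\le c$. ∎

### The minimizer and the mountain pass level

We now drop oddness and write $E_m=\inf_SF$. Define $m_0^{HT}$ like $m_k^{HT}$, but using paths $\zeta:[0,1]\to X$ with $\zeta(0)=0$ and $I_\mu(\zeta(1))<0$.

We recall the mountain pass level of [HT]. Let
$$e_0=\inf\big\{\tfrac12\|w\|^2-\tfrac1q\|w\|_q^q:\ w\ne0,\ \|w\|^2=\|w\|_q^q\big\}>0.$$
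Fix $\delta,C>0$ with $\delta^{-N/2}e_0>m/2$ and $tg(t)\le Ct^2+\delta|t|^q$. Set
$$\Omega=\operatorname{int}\big\{(\mu,u):\mu\ge C+1,\ \|\nabla u\|_2^2+(\mu-C)\|u\|_2^2\ge\delta\|u\|_q^q\big\},\qquad\beta=\inf_{\partial\Omega}L.$$
A path in $(0,\infty)\times X$ is *admissible* if it starts in $[C+1,\infty)\times\{0\}$, ends outside $\Omega$, and has $L\le\beta-1$ at both ends. The level $b_{mp}$ is the infimum of $\max L$ over admissible paths.

**Theorem 6** ([HT, Theorem 0.1]; existence of a minimizer is due to Shibata [Sh]). *Assume (g1)–(g4). Then $E_m<0$ if and only if $m>m_0^{HT}$. This holds for all large $m$, and for all $m>0$ under (g6). When it holds, $E_m$ is attained by a solution and $b_{mp}=E_m$.*

*Proof.* **Existence.** The test functions of Step 4 with $k=1$ and $a=1$ are nonnegative, so oddness is not needed for them. They give $E_m<0$ for large $m$, and for all $m$ under (g6).

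Suppose $E_m<0$, and let $(v_n)$ be a minimizing sequence. Since $F(T_\tau v_n)\ge E_m$, formula (3) gives $\limsup_n\|\nabla\Phi(v_n)\|^2\le o(\tau)/\tau$. Letting $\tau\to0$ and applying Lemma 2, we obtain a minimizing solution.

**The bound $b_{mp}\ge E_m$.** Write $\nu=\mu-C$ and $M=\|u\|_2^2$. Put
$$\rho=\rho(u)=\big(\delta\|u\|_q^q-\|\nabla u\|_2^2\big)_+/M,\qquad\rho(0)=0.$$
By the Gagliardo–Nirenberg inequality, $\rho$ vanishes near $0$, so it is continuous. Hence $\Omega=\{\nu>\max(1,\rho)\}$ and $\partial\Omega=\{\nu=\max(1,\rho)\}$. We have
$$\tfrac12\|\nabla u\|_2^2-\tfrac\delta q\|u\|_q^q\ge\tfrac\rho2(m-M).$$
This is clear if $\rho=0$. If $\rho>0$, substitute $u(x)=(\rho/\delta)^{N/4}w(\sqrt\rho\,x)$. Then $\|w\|^2=\|w\|_q^q$, and the left side plus $\rho M/2$ is at least $\rho\delta^{-N/2}e_0\ge\rho m/2$.

Since $G(t)\le\frac C2t^2+\frac\delta q|t|^q$, it follows that
$$2L(\mu,u)\ge(\nu-\rho)(M-m)-Cm.\tag{6}$$
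On $\partial\Omega$ we have $0\le\nu-\rho\le1$, so $L\ge-(C+1)m/2$, with equality at $(C+1,0)$. Thus $\beta=-(C+1)m/2$.

Outside $\Omega$ we have $\nu-\rho\le1$, so (6) gives $L\ge\beta$ there whenever $M\le m$. Every admissible path therefore ends with $M>m$. It must pass through a point with $M=m$, where $L=F\ge E_m$.

**The bound $b_{mp}\le E_m$.** Let $v\in S$ with $F(v)<0$, let $0<2\varepsilon<|F(v)|$, and put $\mu=\mu(v)-2\varepsilon/m>0$. Direct substitution and the weighted arithmetic–geometric mean inequality give, for $t>0$,
$$\begin{aligned}L(\mu,v_t)&=F(v)+\varepsilon(1-t^N)+\tfrac12\Big(t^{N-2}-\tfrac{N-2}Nt^N-\tfrac2N\Big)\|\nabla v\|_2^2\\&\le F(v)+\varepsilon(1-t^N).\end{aligned}$$
Also $L(\mu,\theta v_t)\le L(\mu,v_t)+O(t^N)$, uniformly for $\theta\in[0,1]$.

Take $t_0$ small and $\mu',t_1$ large. Go along straight segments from $(\mu',0)$ to $(\mu,0)$ and on to $(\mu,v_{t_0})$. Then follow $(\mu,v_t)$ up to $t=t_1$. On this path $L\le F(v)+2\varepsilon$, and $L\le\beta-1$ at both ends.

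The endpoint has $I_\mu<0$. It therefore lies outside $\Omega$, because on $\Omega$ inequality (6) gives $2I_\mu(u)\ge(\nu-\rho)M+\rho m\ge0$. So the path is admissible. As $v$ and $\varepsilon$ were arbitrary, $b_{mp}\le E_m$.

**The threshold.** The part of this path with $\mu$ fixed has $\max I_\mu<\mu m/2$. So $E_m<0$ implies $m>m_0^{HT}$. Conversely, if $m>m_0^{HT}$, choose $\mu$ and a path $\zeta$ from the definition of $m_0^{HT}$ with $\max I_\mu\circ\zeta<\mu m/2$. Prolong $\zeta$ by dilations as in Proposition 5. It meets $S$ at a point where $F<0$. ∎
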